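\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\par\medskip\textbf{#1}\hspace{0.5em}}
\newcounter{stmt}[section]
\renewcommand{\thestmt}{\thesection.\arabic{stmt}}
\newcommand{\stmt}[2]{\par\medskip\refstepcounter{stmt}\label{#2}%
  \textbf{\thestmt. #1}\hspace{0.5em}}
\newcommand{\pf}{\par\textbf{\emph{Proof.}}\hspace{0.5em}}
\newcommand{\epf}{\ $\blacksquare$\par}

\newcommand{\Hb}{\widehat{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}

\title{Homotopy lifting, averaging,\\ and bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{\emph{Contents}}

1.\ Introduction\\
2.\ Means, prisms, and Kan fibrations\\
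3.\ Spaces of lifts\\
4.\ Deformations of the unraveling\\
5.\ Isometric isomorphisms\\
Appendix.\ The bounded cohomology of the unraveling\\
References

\section{Introduction}

\head{Bounded cohomology of simplicial sets.}
For a simplicial set $K$, let $C_b^n(K)$ be the space of bounded real
functions on the set $K_n$ of all $n$-simplices, with the supremum norm. With
the usual coboundary $\delta$ these spaces form a complex. Its cohomology
$\Hb^*(K)$ is the \emph{bounded cohomology} of $K$. The semi-norm of a class is
the infimum of the norms of the cocycles representing it. Singular simplicial
sets give the bounded cohomology of spaces, and the nerves $B\pi$ give that of
groups.

Gromov's \emph{Mapping theorem} \cite{G} concerns maps of path-connected spaces
which are surjective on fundamental groups, with amenable kernel. It says that
they induce isometric isomorphisms in bounded cohomology.

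\head{The known proofs.}
Gromov's proof, completed by Frigerio and Moraschini \cite{FM}, rests on the
homotopy theory of multicomplexes. Ivanov's proofs in \cite{I1}, \cite{I2} use
towers of principal bundles and relative homological algebra. In \cite{I3}
Ivanov proved the theorem for Kan simplicial sets. He passes to a minimal
complex, splits it into locally trivial bundles with Eilenberg--MacLane fibers,
and describes the automorphisms of these bundles by cocycles with local
coefficients. The fundamental group is treated by a second construction. Li,
Moraschini, and Raptis \cite{LMR} obtained a simpler proof of the isomorphism
by constructing a Serre spectral sequence in bounded cohomology. As they point
out, their method does not give the isometry.

The present paper proves the isomorphism and the isometry together, by one
averaging step repeated in each dimension. From homotopy theory it needs only
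the homotopy extension and lifting property and the exact sequence of a
fibration.

\head{The main theorem.}
Connected simplicial sets are understood to be non-empty, and the
\emph{fibers} of a map are the preimages of vertices.

\head{Main Theorem.}
\emph{Let $p\colon E\to B$ be a Kan fibration over an arbitrary simplicial
set. Suppose that every fiber is connected and has amenable fundamental group.
Then $p^*\colon \Hb^n(B)\to\Hb^n(E)$ is an isometric isomorphism for all $n$.}

See Theorem \ref{main}. For connected $B$, and without the isometry, this is
contained in \cite{LMR}, where more general coefficients are allowed.

\head{Applications.}
The two main theorems of \cite{I3} and the two applications given there follow
at once. We keep the letters used in that paper.

\head{Theorem A.}
\emph{Over any simplicial set, the projection of a locally trivial bundle with
fiber $K(\pi,n)$, $n>1$, induces an isometric isomorphism in bounded
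cohomology.}

\head{Theorem B.}
\emph{For an amenable normal subgroup $\kappa$ of a group $\pi$, the map
$B\pi\to B(\pi/\kappa)$ induces an isometric isomorphism in bounded
cohomology.}

\head{Theorem D.}
\emph{For a connected Kan simplicial set $K$, every map $K\to B\pi_1(K)$ which
is bijective on fundamental groups induces an isometric isomorphism in bounded
cohomology.}

\head{Theorem E.}
\emph{A map of connected Kan simplicial sets which is surjective on
fundamental groups, with amenable kernel, induces an isometric isomorphism in
bounded cohomology.}

For singular simplicial sets Theorem E is the Mapping theorem, with no
restrictions on the spaces. Theorem C of \cite{I3}, a tool in the proofs given
there, is not needed here. The Appendix contains a short proof of it.

\head{The idea of the proof.}
Let $\FF_k$ consist of the bounded cochains of $E$ whose value on a simplex
depends only on its $k$-skeleton and its image in $B$. Every bounded
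$n$-cochain lies in $\FF_n$, and $\FF_{-1}$ consists of the cochains coming
from $B$. To pass from $\FF_k$ to $\FF_{k-1}$, we drag the $(k-1)$-simplices
around loops, keeping their boundaries fixed, and extend this motion to the
other simplices. The homotopy classes of the families of loops form an amenable
group, and we average over it.

The resulting maps need not be invertible, and we never compose them. The group
acts only on a set of homotopy classes, through the monodromy of a fibration.
For this reason we need no minimal complexes, no Eilenberg--MacLane complexes,
and no local systems, and the fundamental group needs no separate construction.

\head{The sources of the ideas.}
Averaging over amenable groups of deformations, organized by skeleta, is
Gromov's idea \cite{G}, \cite{FM}. The closest earlier work is \cite{I3}. From
it we take the unraveling, which labels the vertices of a simplex by increasing
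integers, and the removal of the labels by iterated limits. Our group of loops
is a counterpart of the group of cochains used there, and in dimension one of
Gromov's group of families of paths. Comparing simplices by their skeleta comes
from the Moore--Postnikov construction. The choice of preferred simplices in
Section \ref{deformations} is a single step of the construction of minimal
complexes by Eilenberg and Zilber \cite{EZ}. The contribution of this paper is
Lemma \ref{key}, which replaces the structure theory in these proofs.

\head{The structure of the paper.}
Section \ref{standard} lists the textbook facts that we use. Section
\ref{lifts} contains two short lemmas about lifts of a single simplex, and
Section \ref{deformations} constructs the deformations. In Section
\ref{isometric} we average them and deduce the theorems above.

\section{Means, prisms, and Kan fibrations}\label{standard}

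\head{Means.}
A \emph{mean} on a set is a linear functional $\mu$ on the bounded real
functions such that $\inf\varphi\leqslant\mu(\varphi)\leqslant\sup\varphi$. We
write $\mu_a\,\varphi(a)$ for $\mu(\varphi)$. A group $G$ is \emph{amenable} if
it has an \emph{invariant} mean, that is, one with
$\mu_a\,\varphi(ba)=\mu_a\,\varphi(a)$ for all $b\in G$. Abelian groups are
amenable, and amenability is preserved by extensions and by directed unions
\cite[Chapter 3]{F}. Hence any direct sum (restricted product) of amenable
groups is amenable.

\head{Prisms.}
We identify the $n$-simplices of $K$ with the maps $\Delta[n]\to K$. Let
$h\colon X\times\Delta[1]\to E$ be a homotopy from $g$ to $g'$. The prism over
an $(n-1)$-simplex of $X$ is made of $n$ simplices of dimension $n$. Evaluating
a cochain on the alternating sum of their images under $h$ gives the usual
operators $P\colon C_b^n(E)\to C_b^{n-1}(X)$, which satisfy
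\begin{equation}\label{prism}
\delta P+P\delta=g'^*-g^*,\qquad \|Pc\|\leqslant n\,\|c\|.
\end{equation}
The bound does not depend on $h$.

\head{Kan fibrations.}
Two vertices in the same component of a Kan simplicial set are joined by a
single edge. We also use the following two facts
\cite[Sections I.5, I.7, I.11]{GJ}.

\textbf{(K1)} Let $E\to B$ be a Kan fibration and let $Y\subset X$. Then the
map of function complexes $E^X\to E^Y\times_{B^Y}B^X$ is a Kan fibration. If
the inclusion $Y\subset X$ is a weak equivalence, this fibration is
\emph{trivial}: it is a weak equivalence, and its fibers are contractible.

\textbf{(K2)} Let $U\to V$ be a Kan fibration of Kan simplicial sets, with
fiber $F$ over a vertex $v$. The homotopy groups of $F$, $U$, $V$ form a long
exact sequence. Lifting of loops defines a right action of $\pi_1(V,v)$ on
$\pi_0(F)$, which is natural for maps of fibrations. Two components of $F$ lie
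in one orbit if and only if they lie in one component of $U$. The stabilizer of
the component of a vertex $w$ is the image of $\pi_1(U,w)$.

\section{Spaces of lifts}\label{lifts}

From now until the end of the proof of Theorem \ref{main}, the map
$p\colon E\to B$ satisfies the assumptions of the Main Theorem. It is
surjective: the first vertex of any simplex of $B$ can be lifted, and by (K1)
the lift extends to the whole simplex.

\head{The spaces $\LL(X,Z;g)$.}
Let $g\colon X\to E$ be a simplicial map and let $Z\subset X$. We denote by
$\LL(X,Z;g)$ the simplicial set whose $j$-simplices are the maps
$h\colon X\times\Delta[j]\to E$ such that
\[
p\circ h=p\circ g\circ\pr_X,\qquad
h=g\circ\pr_X\ \text{ on }\ Z\times\Delta[j].
\]
Its vertices are the lifts of $p\circ g$ which agree with $g$ on $Z$. Its edges
are the homotopies over $B$ which are stationary on $Z$. The base vertex is
$g$, and replacing $g$ by another vertex does not change the simplicial set.
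Restrictions of $g$ are also denoted by $g$.

For $Z\subset Y\subset X$, the restriction map is a pull-back of the map in
(K1). So it is a Kan fibration, and together with its fiber it forms the
sequence
\begin{equation}\label{restriction}
\LL(X,Y;g)\longrightarrow\LL(X,Z;g)\longrightarrow\LL(Y,Z;g).
\end{equation}
In particular, all these simplicial sets are Kan. If $Y\subset X$ is a weak
equivalence, then the fibration is trivial and $\LL(X,Y;g)$ is contractible.

\stmt{Lemma.}{amenable}
\emph{For every $j$-simplex $y$ of $E$, the group
$\Pi(y)=\pi_1\,\LL(\Delta[j],\partial\Delta[j];y)$ is amenable.}

\pf
If $j=0$, then $\Pi(y)$ is the fundamental group of a fiber of $p$. If $j>0$,
let $\Lambda\subset\partial\Delta[j]$ be a horn. The fibration
\[
\LL(\Delta[j],\partial\Delta[j];y)\longrightarrow
\LL(\Delta[j],\Lambda;y)\longrightarrow
\LL(\partial\Delta[j],\Lambda;y)
\]
has contractible total space. Hence $\Pi(y)$ is isomorphic to $\pi_2$ of its
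base, and is abelian.
\epf

\head{Comparing simplices.}
Skeleta of negative dimension are empty. For $x,x'\in E_n$ and $k\geqslant-1$
we write $x\sim_k x'$ if $p(x)=p(x')$ and the maps $x,x'$ agree on
$\sk_k\Delta[n]$. Thus $x\sim_{-1}x'$ means $p(x)=p(x')$, and for
$k\geqslant n$ the relation $\sim_k$ is equality.

\stmt{Lemma.}{homotopic}
\emph{If $k\geqslant0$ and $x\sim_{k-1}x'$, then $x$ and $x'$ lie in one
component of $\LL(\Delta[n],\sk_{k-2}\Delta[n];x)$.}

\pf
If $k=0$, restriction to the vertex $0$ is a trivial fibration from this
simplicial set to a fiber of $p$, and that fiber is connected. If $k>0$, let
$C$ be the union of the faces of $\Delta[n]$ which contain the vertex $0$ and
have dimension at most $k-1$. Then
\[
\sk_{k-2}\Delta[n]\subset C\subset\sk_{k-1}\Delta[n].
\]
Since $C$ is a cone, the inclusion $C\subset\Delta[n]$ is a weak equivalence.
So $\LL(\Delta[n],C;x)$ is contractible. It contains both $x$ and $x'$, and it
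is contained in $\LL(\Delta[n],\sk_{k-2}\Delta[n];x)$.
\epf

\section{Deformations of the unraveling}\label{deformations}

\head{Labels.}
We want to move the faces of a simplex independently of each other. In $E$ they
may coincide or be degenerate, and labels remove this difficulty. Let
$\Delta[\infty]$ be the nerve of the ordered set $\N$, and let $\Gamma_n$ be
the set of its non-degenerate $n$-simplices, that is, of sequences
$t=(t_0<\dots<t_n)$. Put
\[
X=E\times\Delta[\infty],
\]
and let $e\colon X\to E$ be the projection. If $x\in E_n$ and $t\in\Gamma_n$,
then the faces of the simplex $(x,t)$ of $X$ are non-degenerate and pairwise
distinct, because this is true for $t$.

\stmt{Lemma.}{key}
\emph{For every $k\geqslant0$ there are an amenable group $G$ and maps
$f_a\colon X\to E$, $a\in G$, each homotopic to $e$ over $B$, with the
following property. If $x,x'\in E_n$, $x\sim_{k-1}x'$, and $t\in\Gamma_n$, then
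there is $b\in G$ such that}
\[
f_a(x',t)\ \sim_k\ f_{ba}(x,t)\qquad\text{\emph{for all} } a\in G.
\]

\pf
Put $Y=\sk_{k-1}X$ and $Z=\sk_{k-2}X$, and consider the fibration
\begin{equation}\label{global}
\LL(X,Y;e)\longrightarrow\LL(X,Z;e)\longrightarrow\LL(Y,Z;e).
\end{equation}

\emph{The group.}
One obtains $Y$ from $Z$ by attaching the non-degenerate $(k-1)$-simplices $y$
of $X$ along their boundaries. Hence the base of (\ref{global}) is the product
of the Kan simplicial sets $\LL(\Delta[k-1],\partial\Delta[k-1];e(y))$, and its
fundamental group is $\prod_y\Pi(e(y))$. Let
\[
G=\bigoplus\nolimits_y\Pi(e(y))
\]
be the subgroup of finitely supported elements. (For $k=0$ there are no such
$y$, and $G$ is trivial.) By Lemma \ref{amenable} the group $G$ is amenable. By
(K2) it acts on $\pi_0\,\LL(X,Y;e)$.

\emph{The maps.}
Homotopy over $B$ relative to the boundary is an equivalence relation on $E_k$.
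Choose one simplex in each class and call it \emph{preferred}. Call a vertex of
$\LL(X,Y;e)$ \emph{reduced} if it takes every non-degenerate $k$-simplex of $X$
to a preferred simplex.

Every vertex $g$ of $\LL(X,Y;e)$ is joined by an edge to a reduced one. Indeed,
for each non-degenerate $k$-simplex $z$ of $X$ choose a homotopy, over $B$ and
relative to the boundary, from $g(z)$ to a preferred simplex. These homotopies
form an edge of $\LL(\sk_kX,Y;e)$. By (\ref{restriction}) it lifts to an edge
of $\LL(X,Y;e)$ starting at $g$, and the other end of this edge is reduced.

For $a\in G$, let $f_a$ be any reduced vertex in the component $[e]\cdot a$. By
(K2) the vertices $e$ and $f_a$ lie in one component of $\LL(X,Z;e)$. So an
edge joins $e$ to $f_a$, and this edge is a homotopy over $B$.

\emph{The property.}
Let $x,x',t$ be as in the statement, and write $S_j=\sk_j\Delta[n]$.
Composition with either of the simplices $(x,t),(x',t)\colon\Delta[n]\to X$ maps
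the fibration (\ref{global}) to the fibration
\begin{equation}\label{local}
\LL(\Delta[n],S_{k-1};x)\longrightarrow
\LL(\Delta[n],S_{k-2};x)\longrightarrow
\LL(S_{k-1},S_{k-2};x).
\end{equation}
The two simplices agree on $S_{k-1}$. So they induce the same map of the bases,
and the same homomorphism
\[
\rho\colon G\longrightarrow\pi_1\,\LL(S_{k-1},S_{k-2};x).
\]
The target is the product of the groups $\Pi(e(y))$ over the $(k-1)$-faces $y$
of $(x,t)$. These faces are distinct and non-degenerate. Hence $\rho$ is the
projection onto finitely many summands of $G$, and is surjective.

By the naturality of the action, the following equalities hold in the set of
components of the fiber of (\ref{local}):
\[
[f_a(x,t)]=[x]\cdot\rho(a),\qquad [f_a(x',t)]=[x']\cdot\rho(a).
\]
By Lemma \ref{homotopic} the vertices $x,x'$ lie in one component of the total
space of (\ref{local}). By (K2) and the surjectivity of $\rho$, there is
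$b\in G$ with $[x']=[x]\cdot\rho(b)$. Then for all $a\in G$
\[
[f_a(x',t)]=[x]\cdot\rho(b)\,\rho(a)=[f_{ba}(x,t)].
\]
In other words, the simplices $f_a(x',t)$ and $f_{ba}(x,t)$ are homotopic over
$B$ relative to $S_{k-1}$. In particular, their corresponding $k$-faces are
homotopic over $B$ relative to the boundary. These faces are preferred, and so
they are equal. Therefore $f_a(x',t)\sim_k f_{ba}(x,t)$.
\epf

\head{Removing the labels.}
Fix a non-principal ultrafilter on $\N$, and take all limits along it. For a
bounded function $\varphi$ on $\Gamma_n$ put
\[
\lim\nolimits_t\varphi(t)=
\lim\nolimits_{t_0}\lim\nolimits_{t_1}\cdots\lim\nolimits_{t_n}
\varphi(t_0,\dots,t_n).
\]
Each limit ignores finitely many values of its variable, so this makes sense
and defines a mean on $\Gamma_n$. A limit over a variable on which the function
does not depend can be omitted. Hence for a bounded function $\psi$ on
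$\Gamma_{n-1}$ and $0\leqslant i\leqslant n$
\begin{equation}\label{faces}
\lim\nolimits_{t\in\Gamma_n}\psi(\partial_it)=
\lim\nolimits_{u\in\Gamma_{n-1}}\psi(u).
\end{equation}
Define $m\colon C_b^*(X)\to C_b^*(E)$ by $(mc)(x)=\lim_t c(x,t)$. By
(\ref{faces}) this is a cochain map. It has norm at most $1$, and
$m\,e^*=\id$.

\section{Isometric isomorphisms}\label{isometric}

For $k\geqslant-1$, let $\FF_k$ be the space of bounded cochains of $E$ which
are constant on the classes of $\sim_k$.

\stmt{Lemma.}{step}
\emph{For every $k\geqslant0$ there is a cochain map
$T_k\colon C_b^*(E)\to C_b^*(E)$ of norm at most $1$, cochain homotopic to the
identity, such that $T_k\,p^*=p^*$ and $T_k(\FF_k)\subset\FF_{k-1}$.}

\pf
Take $G$ and $f_a$ from Lemma \ref{key}, and let $\mu$ be an invariant mean on
$G$. Put
\[
(T_kc)(x)=\lim\nolimits_t\ \mu_a\ c\bigl(f_a(x,t)\bigr).
\]
Thus $T_k$ is the pointwise average of the cochain maps $f_a^*$, followed by
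$m$. The coboundary is a finite sum, so it commutes with pointwise averaging.
Hence $T_k$ is a cochain map of norm at most $1$. Since
$p\circ f_a=p\circ e$, we have $T_k\,p^*=p^*$.

Let $P_a$ be the prism operator of a homotopy from $e$ to $f_a$. The bound in
(\ref{prism}) is independent of $a$, so $(Qc)(s)=\mu_a\,(P_ac)(s)$ defines
operators $Q\colon C_b^n(E)\to C_b^{n-1}(X)$. Averaging the identity in
(\ref{prism}) and applying $m$ gives
\[
\delta\,(mQ)+(mQ)\,\delta=T_k-m\,e^*=T_k-\id.
\]

Finally, let $c\in\FF_k$ and $x\sim_{k-1}x'$. For each $t$, take $b$ as in
Lemma \ref{key}. By the invariance of $\mu$,
\[
\mu_a\,c\bigl(f_a(x',t)\bigr)=\mu_a\,c\bigl(f_{ba}(x,t)\bigr)
=\mu_a\,c\bigl(f_a(x,t)\bigr).
\]
Taking the limit over $t$ gives $(T_kc)(x')=(T_kc)(x)$.
\epf

\stmt{Theorem.}{main}
\emph{The map $p^*\colon\Hb^n(B)\to\Hb^n(E)$ is an isometric isomorphism for
all $n$.}

\pf
Since $p$ is surjective, $p^*$ maps $C_b^*(B)$ isometrically onto $\FF_{-1}$.
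Fix $n$ and put
\[
T=T_0\,T_1\cdots T_n.
\]
A bounded cochain $c$ of degree at most $n$ lies in $\FF_n$. Hence
$Tc\in\FF_{-1}$, and $Tc=p^*(Rc)$ for a unique bounded cochain $Rc$ of $B$. The
map $R$ is linear and has norm at most $1$. Since $T$ is a cochain map and
$p^*$ is injective on cochains, $R$ takes $n$-cocycles to cocycles and
$n$-coboundaries to coboundaries. So it induces a map $\Hb^n(E)\to\Hb^n(B)$.

This map is inverse to $p^*$. Indeed, $T\,p^*=p^*$ gives $R\,p^*=\id$, and
$p^*R=T$ induces the identity in cohomology. Neither $p^*$ nor $R$ increases
the semi-norm, so both preserve it.
\epf

This proves the Main Theorem. The remaining statements are special cases, after
a map is replaced by a fibration in the usual way.

\head{Proof of Theorem A.}
For $n>1$ the simplicial set $K(\pi,n)$ is Kan and simply connected
\cite[\S\S 17, 23]{M}. Every horn lifting problem lies over a single simplex of
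the base, and over this simplex the bundle is a product with $K(\pi,n)$. So the
bundle is a Kan fibration, and the Main Theorem applies.
\epf

\head{Proof of Theorem E.}
Let $f\colon K\to L$ be the map, and let $W=K\times_LL^{\Delta[1]}$ be its
mapping path space. Let $r\colon W\to K$ be the projection, $q\colon W\to L$
the evaluation at the free end of the path, and $i\colon K\to W$ the inclusion
of constant paths. Then $r\circ i=\id$ and $q\circ i=f$. By (K1) the map $r$ is
a trivial fibration and $W\to K\times L$ is a Kan fibration. Since $K$ is Kan,
$q$ is also a Kan fibration. The Main Theorem applies to $r$, so $r^*$ and its
inverse $i^*$ are isometric isomorphisms. It remains to check that it applies
to $q$.

The Kan simplicial sets $W$ and $L$ are connected, so every fiber $F$ of $q$ is
non-empty. Since $i$ is a weak equivalence, $q_*\colon\pi_1(W)\to\pi_1(L)$ is
surjective with amenable kernel, for every choice of the base point. By (K2)
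the fiber $F$ is connected, and the sequence
\[
\pi_2(L)\longrightarrow\pi_1(F)\longrightarrow\ker q_*\longrightarrow1
\]
is exact. Since $\pi_2(L)$ is abelian, $\pi_1(F)$ is amenable.
\epf

\head{Proof of Theorems B and D.}
The nerve of a group is a connected Kan simplicial set whose fundamental group
is that group. So both theorems are special cases of Theorem E.
\epf

\section*{Appendix. The bounded cohomology of the unraveling}

Let $K$ be any simplicial set. Its \emph{unraveling} $K\times\Gamma$ in the
sense of \cite{I3} has the $n$-simplices $(x,t)\in K_n\times\Gamma_n$ and the
faces $\partial_i(x,t)=(\partial_ix,\partial_it)$. It has no degeneracy
operators.

\head{Theorem C.}
\emph{The projection $e\colon K\times\Gamma\to K$ induces an isometric
isomorphism in bounded cohomology.}

\pf
Define $m$ as in Section \ref{deformations}. The cochain maps $m$ and $e^*$
have norm at most $1$, and $m\,e^*=\id$. So it suffices to show that $e^*m$ is
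cochain homotopic to the identity. For $x\in K_n$ and $t,u\in\Gamma_n$ with
$t_n<u_0$, consider the prism
\[
D(x,t,u)=\sum_{i=0}^n(-1)^i\,
\bigl(s_ix,\ (t_0,\dots,t_i,u_i,\dots,u_n)\bigr),
\]
where $s_i$ are the degeneracy operators of $K$. The formula for the boundary
of a prism reads
\[
\partial D(x,t,u)+\sum_{j=0}^n(-1)^jD(\partial_jx,\partial_jt,\partial_ju)
=(x,u)-(x,t),
\]
where the sum is absent for $n=0$. For a bounded $(n+1)$-cochain $c$ put
$(Hc)(x,t)=\lim_u c\bigl(D(x,t,u)\bigr)$. This is defined because the limit
involves only large $u_0$, and $\|Hc\|\leqslant(n+1)\|c\|$. Now evaluate a
bounded $n$-cochain on the boundary formula and take the limit over $u$. By
(\ref{faces}) the result is $H\delta+\delta H=e^*m-\id$.
\epf

\end{document}
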